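\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large\bf Fusion of representations with non-commuting twists}\\[1cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The comultiplication formula for twisted representations is extended to twists generated by non-commuting currents, at arbitrary level. We show that twisted fusion is a spectral flow of untwisted fusion, governed by a Riemann--Hilbert problem. Twisted four-point functions are gauge transforms of untwisted ones, multiplied by a power of the isomonodromic tau function.

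As an example we treat non-integrable $\mathfrak{sl}_2$ currents. We find $C_1$-cofinite twisted representations for which a product of two intertwining operators has any prescribed radius of convergence below one. Thus the convergence theorem on which the associativity of untwisted fusion rests does not extend to general twists.
\end{abstract}

\section{Introduction}

In 1996 Gaberdiel \cite{Gab} described the fusion of two twisted representations of a chiral algebra by an explicit comultiplication. The idea is to multiply a holomorphic field by $(w-z_1)^{-\alpha_1}(w-z_2)^{-\alpha_2}$, which removes its branch cuts, and then to take residues. Among the consequences discussed there are coassociativity, a twisted form of Nahm's finiteness bound \cite{Nahm}, and the covariance of the $N=2$ fusion rules under spectral flow. The last property was proved for general vertex operator algebras, for the flow along one current, by Li \cite{Li2}. A scalar factor can only remove the cuts if the twists are diagonal in a common basis.

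Intertwining operators and tensor products for non-commuting twists were defined by Huang \cite{H3} and by Du and Huang \cite{DH}. The main analytic question is whether products of these operators converge for $|z_1|>|z_2|>0$ (see the account in \cite{Du}). Without twists, $C_1$-cofiniteness is sufficient \cite{H1,HLZ}. Crossed tensor categories for finite groups have been constructed by McRae \cite{McR}, given a tensor category for the fixed-point algebra, and by Xu \cite{Xu} for strongly rational algebras. For commuting twists, Huang \cite{H4} has obtained inequalities of Nahm's type. Tan \cite{Tan} has derived differential equations in the commuting case, for which $C_1$-cofiniteness suffices if the twists have positive real eigenvalues, and has proved convergence for finite abelian groups. For infinite groups and non-rational algebras, even the correct conjecture is listed as an open problem in \cite{DH}. Feigin and Lentner \cite{FL} have asked for a tensor product based on connections on the three-punctured sphere.

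In this paper we treat twists which are generated by a semisimple Lie algebra of currents. The twists need not commute, be diagonalisable or have finite order. The algebra need not be rational or $C_2$-cofinite, and the level is arbitrary. We replace the scalar factor by the solution of a Riemann--Hilbert problem, and obtain the following results.
\begin{itemize}
\item Twisted conformal blocks are explicit gauge transforms of untwisted ones, for all such twists (Theorem 1).
\item Write $M^a$ for the spectral flow of $M$ along the current $a$. Then
$M_1^{a_1}\boxtimes M_2^{a_2}\cong(M_1\boxtimes M_2)^c$,
where $c$ is a logarithm of the product of the twists. This requires the Riemann--Hilbert problem to be Fuchsian, $c$ to lie in a fundamental strip, and the right-hand side to have positive energy (Theorem 3).
\item In the Fuchsian case, products of two twisted intertwining operators are given by a closed formula involving the tau function (Theorems 2 and 4). They converge for small $z_2/z_1$ if the intermediate twist lies in the strip.
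\item Every algebra with non-integrable $\mathfrak{sl}_2$ currents has $C_1$-cofinite twisted representations for which such a product diverges inside the region $|z_1|>|z_2|$ (Theorem 5).
\end{itemize}
We also find that fusion need not preserve quasirationality. Outer automorphisms are not considered.

Several ingredients are borrowed. The local gauge transformation is Li's operator \cite{Li1,Li2}, extended to non-diagonalisable currents in \cite{H2}; the local relation between connections and twisted modules is studied in \cite{FL,Iwa}. That correlators of twist fields are tau functions goes back, for free fermions, to Sato, Miwa and Jimbo \cite{SMJ} (see also \cite{GM}). The link between the Sugawara construction and isomonodromy is explained in \cite{BF}, and the gluing of two three-point Fuchsian systems is taken from \cite{CGL}. What we believe to be new are the fusion and product formulae for general vertex operator algebras and representations, and the failure of convergence to which they lead.

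Section 2 contains the comultiplication formula, and section 3 the fusion rule. Products of intertwining operators are analysed in section 4, and the example in section 5. Two calculations are placed in appendices.

\section{The comultiplication formula}

\subsection{Definitions and Notation}

Let $V=\bigoplus_{n\ge0}V_n$ be a vertex operator algebra with $V_0=\C\one$ and conformal vector $\omega$. Let $\g\subset V_1$ be a semisimple Lie algebra of currents,
\begin{equation}
[a_m,b_n]=[a,b]_{m+n}+m\,\kappa(a,b)\,\delta_{m+n,0},\qquad [L_m,a_n]=-n\,a_{m+n}.
\end{equation}
The corresponding simply connected group $G$, which we regard as a matrix group, acts on $V$ by automorphisms. For a $\g$-valued series $\xi=\sum\xi^ns^n$ we put $\hat\xi=\sum(\xi^n)_n$. We write $\theta(a)$ for the maximum of $|\Re\lambda|$ over the eigenvalues $\lambda$ of $\ad a$.

By a representation we mean a weak, possibly logarithmically twisted, module \cite{H2,Bak}. It has {\it monodromy} $g$ if $Y(v,e^{2\pi i}x)=Y(gv,x)$; in \cite{DH} this is called $g^{-1}$-twisted. A representation $W$ has {\it positive energy} if it is the sum of its generalised $L_0$-eigenspaces, and those with real part below any given bound span a finite-dimensional space. Its graded dual is $W'$, and its completion is $\overline W=(W')^*$. The letters $M,M_i$ always denote untwisted representations of positive energy.

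The algebra $\g[[s]]$ acts locally finitely on $M$, with $s\g[[s]]$ acting locally nilpotently. This action therefore integrates to an action $R$ of $G[[s]]$. Put $\gamma_x(s)=\gamma(x+s)$. The commutator formula reads $[\hat\xi,Y(v,x)]=Y(\widehat{\xi_x}v,x)$, and on exponentiation it gives
\begin{equation}\label{conj}
R(\gamma)\,Y(v,x)\,R(\gamma)^{-1}=Y(R(\gamma_x)v,x).
\end{equation}
Similarly, a series $\gamma(w)\in G[[w^{-1}]]$ acts on $\overline M$ through the non-positive modes. Then (\ref{conj}) holds for the transposed operators on $M'$.

Write $\gamma=\exp(s\xi+O(s^2))\gamma(0)$. As $a_1\omega=a$ and $a_2\omega=0$, we have in $V$
\begin{equation}\label{omega}
R(\gamma)\omega=\omega+\xi+\tfrac12\kappa(\xi,\xi)\one,\qquad
R(\gamma)a=\Ad\gamma(0)\,a+\kappa\big(\gamma(0)^{-1}\gamma'(0),a\big)\one .
\end{equation}

The {\it spectral flow} $W^a$ of a representation $W$ along $a\in\g$ is the same vector space with the fields \cite{Li1,H2}
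\begin{equation}
Y^a(v,x)=Y(\Lambda(a,x)v,x),\qquad
\Lambda(a,x)=R\big((x+s)^a\big)=x^{a_0}\exp\sum_{n\ge1}\frac{(-1)^{n-1}}{n}a_nx^{-n}.
\end{equation}
By (\ref{conj}) we have $\Lambda(a,x)Y(u,s)=Y(\Lambda(a,x+s)u,s)\Lambda(a,x)$ on $V$. The new fields are thus again local and obey the operator product expansion. If $W$ is untwisted, then $W^a$ has monodromy $e^{2\pi ia}$. Conversely, if $W$ has this monodromy, then $W^{-a}$ is untwisted and $(W^{-a})^a=W$. From (\ref{omega}),
\begin{equation}
L_0^a=L_0+a_0+\tfrac12\kappa(a,a).
\end{equation}

Now fix points $z_1,\dots,z_n\in\C$ and disjoint cuts from them to infinity. Fix also branches of $\log(w-z_i)$ and $\log w$ on sectors of the cut plane at $z_i$ and $\infty$. Let $\tilde X$ be the universal cover of $\C\setminus\{z_1,\dots,z_n\}$.

An {\it outgoing space} is a vector space $U$ with operators $Y^t(v,w)$, linear in $v$, such that each $Y^t(v,w)u$ is a finite sum of series in $w^\alpha(\log w)^jU((w^{-1}))$. The main example is $W'$ with the transposed fields.

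A {\it block} for $(W_1,\dots,W_n;U)$ is a linear form $\Psi$ on $U\otimes W_1\otimes\dots\otimes W_n$ with the following property. For each $v\in V$ and each choice of vectors there is a holomorphic function $F(v;w)$ on $\tilde X$ whose branch on the cut plane has the convergent expansions
\begin{equation}
\Psi(u,\dots,Y(v,w-z_i)w_i,\dots)\quad\text{at }z_i,\qquad
\Psi(Y^t(v,w)u,w_1,\dots,w_n)\quad\text{at }\infty .
\end{equation}
This is the duality axiom of \cite{DH} at fixed insertion points. For $U=W'$ we regard $\Psi$ as a map into $\overline W$. If all representations are untwisted then $F$ is rational, and for $n=2$ a block is an ordinary intertwining operator evaluated at a point.

\subsection{Derivation of the Formula}

A {\it frame} with exponents $a_1,\dots,a_n\in\g$ is a holomorphic map $\Phi:\tilde X\to G$ which grows at most polynomially in sectors at infinity and satisfies
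\begin{equation}\label{frame}
\Phi(z_i+x)=G_i(x)\,x^{a_i},\qquad G_i\text{ holomorphic at }x=0 .
\end{equation}
Continuation around $z_i$ multiplies $\Phi$ on the right by $e^{2\pi ia_i}$. Hence $A=\partial_w\Phi\,\Phi^{-1}$ is rational, and its residue $A_i$ at $z_i$ is conjugate to $a_i$.

Frames exist for all exponents. Take the flat $G$-bundle with monodromies $e^{2\pi ia_i}$, and write the Jordan decomposition of its monodromy at infinity as $e^{2\pi iy}e^{2\pi iy'}$, with $y'$ nilpotent. Extend the bundle over $z_i$ by means of the local solution $x^{a_i}$, and over $\infty$ by means of $w^yw^{y'}$. By Grothendieck's theorem \cite{Gro}, the result is glued from trivial bundles on $\C$ and near $\infty$ by a cocharacter. In the trivialisation over $\C$ the flat section is a frame.

Put $\Phi_w(s)=\Phi(w+s)$. The matrix elements of $R(\Phi_w)^{\pm1}$ on $V$ are polynomials in the entries of $\Phi$ and its derivatives. They therefore have convergent expansions in powers and logarithms at each puncture. For an outgoing space $U$, let $U^\Phi$ be the same space with the operators $Y^t(R(\Phi_w)v,w)$. This operation is invertible.

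\begin{theorem}
Let $\Phi$ be a frame with exponents $a_i$, and let $U$ be any outgoing space. Then
\begin{equation}\label{dress}
\Psi(u,m_1,\dots,m_n)=\varphi\big(u,R(G_1)m_1,\dots,R(G_n)m_n\big)
\end{equation}
is a bijection between the blocks $\varphi$ for $(M_1,\dots,M_n;U)$ and the blocks $\Psi$ for $(M_1^{a_1},\dots,M_n^{a_n};U^\Phi)$.
\end{theorem}

To prove this, let $F(v;w)$ be the function associated with $\varphi$ and the vectors $u$, $R(G_i)m_i$. Consider $F(R(\Phi_w)v;w)$. At $w=z_i+x$ we have $R(\Phi_w)=R((G_i)_x)\Lambda(a_i,x)$. By (\ref{conj}), the expansion at this point is obtained by inserting
\[
Y\big(R((G_i)_x)\Lambda(a_i,x)v,x\big)R(G_i)m_i=R(G_i)\,Y^{a_i}(v,x)m_i
\]
in the $i$th place of $\varphi$. This is the expansion required of $\Psi$. At infinity the expansion is correct by the definition of $U^\Phi$. All expansions converge, as they are finite sums of products of convergent ones. The same calculation with $R(\Phi_w)^{-1}$ gives the inverse map, and the theorem follows.

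For two points $(z,0)$ we can now read off the comultiplication. For $S\in V$ and $l\in\mathbb Z$, let $\tilde S_{(l)}$ be the coefficient of $w^{-l-1}$ in $Y(R(\Phi_w)^{-1}S,w)$, expanded at infinity. The correlation functions of this field are rational. The residue theorem then gives $\tilde S_{(l)}\Psi=\Psi\circ\Delta(\tilde S_{(l)})$, where
\begin{equation}\label{comult}
\begin{split}
\Delta(\tilde S_{(l)})={}&\sum_{j\ge0}\binom lj z^{l-j}\,R(G_1)^{-1}S_{(j)}R(G_1)\otimes1\\
&+1\otimes R(G_2)^{-1}S_{(l)}R(G_2).
\end{split}
\end{equation}
Here $S_{(j)}$ is the coefficient of $x^{-j-1}$ in the untwisted field. If $a_1$ and $a_2$ commute, we may take $\Phi=(w-z)^{a_1}w^{a_2}$. For a current-primary common eigenvector $S$, the operator $R(\Phi_w)^{-1}$ is then the scalar factor of \cite{Gab}.

\subsection{Some Properties}

We call a frame {\it Fuchsian}, with exponent $c$ at infinity, if $\Phi(w)=G_\infty(w)w^c$ with $G_\infty$ holomorphic at $\infty$. Then $A=\sum_iA_i/(w-z_i)$, and $e^{2\pi ic}$ is the product of the $e^{2\pi ia_i}$ in the order given by the cuts. By (\ref{conj}), the transpose of $R(G_\infty)$ identifies $(M')^\Phi$ with the space $M'$ carrying the transposed fields of $M^c$. The blocks with values in $M^c$ are therefore
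\begin{equation}\label{fuchs}
\Psi(m_1,\dots,m_n)=R(G_\infty)^{-1}\varphi\big(R(G_1)m_1,\dots,R(G_n)m_n\big)\in\overline M .
\end{equation}
Since $\varphi$ is $G$-equivariant, $\Psi$ does not change if $\Phi$ is multiplied on the left by a constant.

Next we let the points move. Suppose that $\Phi$ is a holomorphic family of Fuchsian frames in which $a_i$, $c$ and $G_\infty(\infty)$ are constant. Suppose also that $\partial_j\varphi=\varphi\circ L_{-1}^{(j)}$, where $\partial_j=\partial/\partial z_j$ and the superscript marks the $j$th factor.

\begin{theorem}
The blocks {\rm(\ref{fuchs})} satisfy
\begin{equation}\label{tau}
\partial_j\Psi=\Psi\circ(L_{-1}^{a_j})^{(j)}-\mathcal H_j\Psi,\qquad
\mathcal H_j=\sum_{i\ne j}\frac{\kappa(A_i,A_j)}{z_j-z_i}.
\end{equation}
\end{theorem}

Thus the correctly normalised twisted correlation function is $\tau_\kappa\Psi$, where $\partial_j\log\tau_\kappa=\mathcal H_j$. For $\kappa=k\operatorname{tr}$ this is the $k$th power of the tau function of Jimbo, Miwa and Ueno \cite{JMU}.

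For the proof, put $B=\partial_j\Phi\,\Phi^{-1}$. This function is single-valued, and by (\ref{frame}) it equals $-A_j/(w-z_j)$. The logarithmic derivative $\partial_jG_i\,G_i^{-1}$ is the local expansion of $B$ for $i\neq j$, including $i=\infty$. For $i=j$ it is the expansion of $A+B$. When we differentiate (\ref{fuchs}), the terms containing $B$ cancel by the residue theorem for the currents. What remains is the insertion of $(L_{-1}+\hat A)R(G_j)m_j$, with $A$ expanded at $z_j$. On the other hand, (\ref{conj}) and (\ref{omega}) give
\[
R(G_j)L_{-1}^{a_j}R(G_j)^{-1}=\Res_x Y\big(R(\Phi_{z_j+x})\omega,x\big)
=L_{-1}+\hat A+\tfrac12\Res_{w=z_j}\kappa(A,A).
\]
The last term is $\mathcal H_j$, which proves (\ref{tau}).

In particular, let $\Psi$ be a block (\ref{fuchs}) at the points $(1,0)$, with $G_\infty(\infty)=1$. For the points $(x,0)$ we use the frames $x^c\Phi(w/x)$. Then $\tau_\kappa=x^{\kappa(A_1,A_2)}$, with $2\kappa(A_1,A_2)=\kappa(c,c)-\kappa(a_1,a_1)-\kappa(a_2,a_2)$. Since $x^{L_0}R(\gamma(s))x^{-L_0}=R(\gamma(s/x))$, the normalised block is
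\begin{equation}\label{io}
\Y^\Phi(m_1,x)m_2=x^{L_0^c}\,\Psi\big(x^{-L_0^{a_1}}m_1,\,x^{-L_0^{a_2}}m_2\big).
\end{equation}
This is the twisted intertwining operator associated with $\Psi$. Its correlation functions with several holomorphic fields arise from the untwisted ones by inserting $R(\Phi_{w_l})v_l$ in place of $v_l$. If $c$ is not semisimple, the powers of $\log x$ are in general bounded only within each weight space.

\section{Fusion products}

\subsection{Covariance under Non-Abelian Spectral Flow}

We take the points to be $(1,0)$. The fusion product $W_1\boxtimes W_2$ is a positive energy representation, together with a block through which every block with values in a positive energy representation of the same monodromy factors uniquely. It exists for untwisted $C_1$-cofinite representations, and is then $C_1$-cofinite \cite{Miy}.

\begin{theorem}
Let $\Phi$ be a Fuchsian frame with exponents $a_1,a_2$ and $c$, where $\theta(c)<1$. Suppose that $M_1\boxtimes M_2$ exists. For every positive energy representation $W$ with monodromy $e^{2\pi ic}$, the space of blocks for $(M_1^{a_1},M_2^{a_2};W')$ is naturally isomorphic to $\Hom_V((M_1\boxtimes M_2)^c,W)$. In particular,
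\begin{equation}\label{rule}
M_1^{a_1}\boxtimes M_2^{a_2}\cong(M_1\boxtimes M_2)^c
\end{equation}
whenever the right-hand side has positive energy.
\end{theorem}

The difficulty is that the untwisted representation $N=W^{-c}$ need not have positive energy. Let $L_0$ and $a_n$ denote the modes on $N$, so that $W$ is graded by $L_0^c$, and normalise $G_\infty(\infty)=1$. Each $a_{-n}$ with $n\geq1$ raises the real part of the $L^c_0$-weight by at least $n-\theta(c)>0$. Therefore $R(G_\infty)$ acts on $\overline W$, and (\ref{conj}) holds for its transpose. By Theorem 1, the twisted blocks then correspond, via (\ref{fuchs}), to the blocks $\varphi:M_1\otimes M_2\to\overline W$ for the untwisted fields of $N$. We have to show that each such $\varphi$ takes its values in the completion of a positive energy subrepresentation of $N$.

The operators $L_0$ and $c_0$ commute with $L_0^c$ and with each other. Hence $N$ is a sum of finite-dimensional joint generalised eigenspaces $N_{d,\lambda}$ of $(L_0,c_0)$, and $\overline W=\prod_{d,\lambda} N_{d,\lambda}$. For fixed $d$, the component $\varphi_d:M_1\otimes M_2\to\prod_\lambda N_{d,\lambda}$ commutes with $\g$. Its image $N^0_d$ is thus a sum of finite-dimensional $\g$-modules. In particular $c_0$ acts locally finitely on it, so that $N_d^0\subset\bigoplus_\lambda N_{d,\lambda}$. The untwisted comultiplication formula shows that $N^0=\bigoplus_dN_d^0$ is a subrepresentation of $N$.

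Choose a Cartan subalgebra containing the semisimple part $c_s$ of $c$. Every irreducible $\g$-module has a weight $\mu$ in a fixed finite set, namely the minimal dominant weights of the cosets of the root lattice. Each irreducible summand of $N_d^0$ therefore contains a vector of $L_0^c$-weight $d+\mu(c_s)+\frac12\kappa(c,c)$. As $W$ has positive energy, there are only finitely many summands with $\Re d$ below any given bound. So $N^0$ has positive energy.

It follows that $\varphi$ factors through a unique homomorphism $M_1\boxtimes M_2\to N$. Conversely, each such homomorphism defines a block. Finally $\Hom_V(M_1\boxtimes M_2,N)=\Hom_V((M_1\boxtimes M_2)^c,W)$, and the theorem is proved.

The hypotheses are easy to meet. Take any $A_1,A_2\in\g$ such that $\theta(A_1+A_2)<1$ and neither $\ad A_i$ has a non-zero integer eigenvalue. By Frobenius' method, the equation
\begin{equation}\label{ode}
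\partial_w\Phi=\Big(\frac{A_1}{w-1}+\frac{A_2}{w}\Big)\Phi
\end{equation}
has a solution which is a Fuchsian frame with $c=A_1+A_2$ and $G_\infty(\infty)=1$. The map $(A_1,A_2)\mapsto(a_1,a_2)$ is tangent to the identity at the origin, so all small pairs $(a_1,a_2)$ occur. For these, $2\pi ic$ is the Baker--Campbell--Hausdorff product of $2\pi ia_1$ and $2\pi ia_2$.

Suppose further that $V$ is strongly generated by a finite-dimensional graded $\g$-submodule. Assume that the eigenvalues of $c_0$ on the generators of weight $n$ satisfy $|\Re\lambda|<n$. A $C_1$-cofinite $M$ is spanned by monomials in the modes $u_{(-l)}$, $l\ge1$, of the generators, applied to a finite-dimensional space. Each of these modes raises $\Re L_0^c$, and so $M^c$ has positive energy. The assumption holds for all small $c$. If $V$ is generated by the currents, it is just $\theta(c)<1$.

\subsection{Special Subspaces}

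Let $C_1(W)$ be spanned by the images of the coefficients of $x^{-m-1}(\log x)^0$ in $Y(u,x)$, where $u$ has positive weight and $\Re m\le-1$. As in \cite{Nahm,Gab}, we call $W/C_1(W)$ the special subspace. The representation is quasirational, or $C_1$-cofinite, if this space has finite dimension.

{\it If $a$ is nilpotent, then $V^a$ has positive energy and a one-dimensional special subspace.} Indeed, $L_0^a=L_0+a_0$ has the generalised eigenspaces $V_n$. Write the logarithm-free part of $\Lambda(a,x)$ as $\sum_j\Lambda_jx^{-j}$. The mode of $u\in V_n$ with $m=-1$ maps $\one$ to
\[
u+\sum_{j\ge1}\frac1{j!}L_{-1}^j\Lambda_ju .
\]
For $a\neq0$, complete $a$ to an $\mathfrak{sl}_2$-triple. Every term of the sum raises the eigenvalue of its Cartan element. This map of $V_n$ is therefore unipotent, and $C_1(V^a)=\bigoplus_{n>0}V_n$.

Now let $\g=\mathfrak{sl}_2$, with standard basis $e,h,f$ and level $k=\kappa(e,f)$. We call the currents {\it non-integrable} if $f_{-1}^\ell\one\ne0$ for all $\ell$. Since
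\[
e_1^\ell f_{-1}^\ell\one=\ell!\,k(k-1)\cdots(k-\ell+1)\one,
\]
this is automatic unless $k$ is a non-negative integer.

Let $V$ be generated by non-integrable currents, and take $A_1=\alpha e$, $A_2=\alpha f$ in (\ref{ode}), with $0<\alpha<\frac12$. Then $a_1$ and $a_2$ are nilpotent, and after a conjugation $c=\alpha h$. Theorem 3 gives
\begin{equation}\label{nonqr}
V^{a_1}\boxtimes V^{a_2}\cong V^{\alpha h}.
\end{equation}
The operator $L_0+\frac12h_0$ is non-negative on $V$, and vanishes on each $f_{-1}^\ell\one$. Let $u$ have weight $n>0$ and $h_0$-eigenvalue $2j$, so that $j\ge-n$. A twisted mode of $u$ with $m\le-1$ raises $L_0^c$ by $n-m-1$ and $h_0$ by $2j$. It thus raises $L_0+\frac12h_0$ by
\[
n-m-1+(1-2\alpha)j\ \ge\ 2\alpha n>0 .
\]
The vectors $f_{-1}^\ell\one$ are therefore independent modulo $C_1(V^{\alpha h})$. So in (\ref{nonqr}) {\it both factors have one-dimensional special subspaces, while that of the product is infinite-dimensional.}

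\section{Products of intertwining operators}

Let $\Phi_+$ and $\Phi_-$ be Fuchsian frames for the points $(1,0)$. We suppose that $\Phi_+$ has exponents $a_1,\sigma$, and $c$ at infinity, and that $\Phi_-$ has exponents $a_2,a_3$, and $\sigma$ at infinity. After multiplication by constants,
\begin{equation}
\Phi_+=P(w)\,w^\sigma\quad(|w|<1),\qquad \Phi_-=Q(w)^{-1}w^\sigma\quad(|w|>1),
\end{equation}
where $P$ and $Q$ are holomorphic and $P(0)=Q(\infty)=1$. The other local factors are denoted by $G_1,G_\infty$ for $\Phi_+$, and by $G_2,G_3$ for $\Phi_-$.

Let $\Y_1$ and $\Y_2$ be untwisted intertwining operators from $M_1\otimes M$ to $M_4$ and from $M_2\otimes M_3$ to $M$. We assume that the matrix elements of $\Y_1(\cdot,1)q^{L_0}\Y_2(\cdot,1)$ are finite sums of terms $q^d(\log q)^j$ times power series which converge for $|q|<1$. This holds if $M_1,M_2,M_3$ and $M_4'$ are $C_1$-cofinite \cite{H1,HLZ}. We want to sum the series
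\begin{equation}
\Pi(t)=\big\langle m_4',\,\Y_1^{\Phi_+}(m_1,1)\,\Y_2^{\Phi_-}(m_2,t)\,m_3\big\rangle .
\end{equation}
General points $(z_1,z_2)$ reduce to this case by scaling, with $t=z_2/z_1$.

Let $T\subset G$ be the smallest algebraic torus whose Lie algebra contains the semisimple part of $\sigma$, and let $T_c$ be its maximal compact subgroup. The sum over intermediate states is taken over the joint weights of $L_0$ and $T$ in $M$, which refine the weights of $L_0^\sigma$.

For $g\in G$ and $|q|<|w|<1$, put
\[
J(w;q,g)=P(w)\,g\,Q(w/q)\,g^{-1}.
\]
A {\it factorisation} is an identity $J=H_-H_+$ of invertible holomorphic matrices, with $H_+$ defined for $|w|<1$, $H_-$ defined for $|w|>|q|$ including infinity, and $H_-(\infty)=1$. Its existence is an open condition, and the factors are unique and depend holomorphically on parameters \cite{PS,Mal}. We call $t$, with $0<|t|<1$ and a choice of $\log t$, {\it admissible} if $J(\,\cdot\,;q,ut^\sigma)$ has a factorisation for all $|q|\le|t|$ and $u\in T_c$.

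For $q=t$ and $g=t^\sigma$ the two frames can be glued, as in \cite{CGL}:
\begin{equation}\label{glue}
\Phi(w):=H_-(w)^{-1}\Phi_+(w)=H_+(w)\,t^\sigma\,\Phi_-(w/t).
\end{equation}
This is a Fuchsian frame for the points $(1,t,0)$, with exponents $a_1,a_2,a_3$ and $c$. We denote its local factors by $\mathcal G_i$.

\begin{theorem}
For admissible $t$ the series $\Pi(t)$ converges absolutely, and
\begin{equation}\label{product}
\Pi(t)=\tau_\kappa(t)\,\big\langle m_4',\,R(\mathcal G_\infty)^{-1}\,\Y_1(R(\mathcal G_1)m_1,1)\,\Y_2(R(\mathcal G_2)m_2,t)\,R(\mathcal G_3)m_3\big\rangle ,
\end{equation}
where $\tau_\kappa$ is a suitably normalised tau function of the frame {\rm(\ref{glue})}. If $\theta(\sigma)<1$, then all sufficiently small $t$ with argument in a given bounded interval are admissible.
\end{theorem}

We begin the proof by introducing the formal series in $q$
\begin{equation}
Z(q,g)=\big\langle n_4',\,\Y_1(n_1,1)\,R(P)\,g\,q^{L_0}R(Q)\,\Y_2(n_2,1)\,n_3\big\rangle .
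\end{equation}
By (\ref{fuchs}) and (\ref{io}) we have, term by term, $\Pi(t)=t^\epsilon Z(t,t^\sigma)$. Here
\begin{gather*}
2\epsilon=\kappa(\sigma,\sigma)-\kappa(a_2,a_2)-\kappa(a_3,a_3),\qquad
n_4'=m_4'\circ R(G_\infty)^{-1},\\
n_1=R(G_1)m_1,\qquad n_i=R(G_i)\,t^{-L_0-(a_i)_0}m_i\quad(i=2,3).
\end{gather*}

Put $Q_q(w)=gQ(w/q)g^{-1}$, so that $g\,q^{L_0}R(Q)=R(Q_q)\,q^{L_0}g$. In appendix A we show that, as power series in $q$,
\begin{gather}
R(P)R(Q_q)=D(q,g)\,R(H_-)R(H_+),\label{birk}\\
\partial_q\log D=\Res_w\,\kappa\big(H_+^{-1}\partial_wH_+,\,Q_q^{-1}\partial_qQ_q\big),\qquad D(0,g)=1.\label{widom}
\end{gather}
Furthermore $R(H_+(w))q^{L_0}=q^{L_0}R(H_+(qw))$. At each order in $q$, both $\log H_-(w)$ and $\log H_+(qw)$ are Laurent polynomials in $w$, and both vanish at $q=0$. We may therefore exponentiate the commutator formula for intertwining operators, order by order. This moves $R(H_-)$ to the left, and $R(H_+)$ and $g$ to the right:
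\begin{equation}\label{moved}
\begin{split}
Z(q,g)=D(q,g)\,\big\langle n_4',\,&R(H_-)\,\Y_1\big(R(H_-(1+s))^{-1}n_1,1\big)\,q^{L_0}\\
&\times\Y_2\big(R(H_+(q+qs))\,g\,n_2,1\big)\,R(H_+(qs))\,g\,n_3\big\rangle .
\end{split}
\end{equation}
The four external vectors in (\ref{moved}) lie in fixed finite-dimensional spaces.

Let $t$ be admissible. The factorisation then exists for $|q|<r$, with some $|t|<r<1$, and for $g$ in a neighbourhood of $T_ct^\sigma$. The external vectors are holomorphic in this domain. So is $D$, because the residue in (\ref{widom}) is an integral over a circle in the annulus. By our assumption on the untwisted product, $Z(q,ut^\sigma)$ is thus a finite sum of terms $q^d(\log q)^j$ times functions which are holomorphic for $|q|<r$ and $u\in T$ near $T_c$. The Taylor--Laurent series of these functions in $(q,u)$ converge absolutely at $(t,1)$. Since the powers of $q$ and $u$ record the weights of the intermediate states, $\Pi(t)$ converges absolutely, and locally uniformly in $t$.

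From (\ref{glue}) we read off
\begin{gather*}
\mathcal G_\infty=H_-^{-1}G_\infty,\qquad \mathcal G_1(s)=H_-(1+s)^{-1}G_1(s),\\
\mathcal G_2(s)=H_+(t+s)\,t^\sigma G_2(s/t)\,t^{-a_2},\qquad
\mathcal G_3(s)=H_+(s)\,t^\sigma G_3(s/t)\,t^{-a_3}.
\end{gather*}
As $t^{L_0}\Y_2(n,1)=\Y_2(t^{L_0}n,t)\,t^{L_0}$, equation (\ref{moved}) becomes (\ref{product}), with $t^\epsilon D(t,t^\sigma)$ in place of $\tau_\kappa$. This scalar does not depend on the representations. To identify it, take them all to be $V$, so that the block does not vanish. The function $\Pi$ satisfies the $L_{-1}$-derivative property in $t$. Comparison with Theorem 2 gives $\partial_t\log(t^\epsilon D)=\mathcal H_2$, as required.

Finally, let $\theta(\sigma)<\theta'<1$. For bounded $\arg t$ we have $\|\Ad(ut^\sigma)\|=O(|t|^{-\theta'})$, uniformly in $u\in T_c$. Near $|w|=\frac12$ and for $|q|\le|t|$ we have $\log Q(w/q)=O(|t|)$. Hence $J$ tends to $P$ uniformly there as $t\to0$. Since $P$ has the factorisation with $H_-=1$, small $t$ are admissible. This completes the proof.

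The frame (\ref{glue}) continues analytically in $t$, except at the zeros of the isomonodromic tau function \cite{Mal}. These zeros move with the twists, and nothing keeps them out of the unit disc. We now show that they do produce singularities.

\section{Non-integrable $\mathfrak{sl}_2$ currents}

Let $V$ be any vertex operator algebra as in section 2.1 which contains non-integrable $\mathfrak{sl}_2$ currents of level $k$. It need not be generated by them. For $\nu>0$ we choose
\begin{equation}
\Phi_+=P=(1-w)^{-e},\qquad \Phi_-=Q^{-1}=(1-w^{-1})^{-\nu f}.
\end{equation}
Then $a_1=c=-e$, $a_2=-\nu f$, $a_3=\nu f$ and $\sigma=0$. We take $\Y_1=\Y_2$ to be the vertex operator of $V$, and obtain twisted intertwining operators
\begin{equation}\label{types}
\Y_1^{\Phi_+}:V^{-e}\otimes V\to V^{-e},\qquad
\Y_2^{\Phi_-}:V^{-\nu f}\otimes V^{\nu f}\to V .
\end{equation}

By section 3.2, all representations in (\ref{types}) have positive energy and one-dimensional special subspaces. Their monodromies are unipotent, and they are irreducible if $V$ is simple.

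Each of the two operators involves only commuting twists. Its correlation functions are finite sums of products of powers and logarithms. The powers of $\log x$ in (\ref{io}) are bounded, because $\sigma=0$ for the second operator and $e_0$ commutes with the dressing of the first. The operators (\ref{types}) therefore also satisfy the more restrictive definition used in \cite{H3,Tan}. Non-commutativity enters only when they are multiplied.

For $|q|<1$, let $K(q)$ be the trace class operator on $\ell^2$ with matrix
\begin{equation}
K(q)_{ij}=\frac{q^{(i+j+1)/2}}{i+j+1},\qquad i,j\ge0 .
\end{equation}
For $0<q<1$ it is positive and has strictly positive entries. By the Perron--Frobenius theorem, its norm $\mu(q)$ is a simple eigenvalue, with a strictly positive unit eigenvector $v$. Hence $\mu$ is analytic and $\mu'=\langle v,K'v\rangle>0$. As $q$ runs from $0$ to $1$, $\mu$ increases from $0$ to the norm of Hilbert's matrix, which is $\pi$.

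\begin{theorem}
Let $0<\rho<1$ and $\nu=\mu(\rho)^{-2}$. All matrix elements of the product $\Y_1^{\Phi_+}(\cdot,1)\Y_2^{\Phi_-}(\cdot,t)$ converge absolutely for $0<|t|<\rho$. There is a matrix element which diverges for all $|t|>\rho$, and whose sum is singular at $t=\rho$.
\end{theorem}

The proof rests on three facts, which are derived in appendix B. First, $J(\,\cdot\,;q,1)$ has a factorisation whenever $1-\nu K(q)^2$ is invertible. Second,
\begin{equation}\label{det}
D(q)=\det\big(1-\nu K(q)^2\big)^k .
\end{equation}
Third, if $\delta_0$ denotes the first basis vector of $\ell^2$, the coefficient of $fw^{-1}$ in $\log H_-$ is
\begin{equation}\label{b}
b(q)=-\nu q^{1/2}\,\big\langle\delta_0,\,(1-\nu K(q)^2)^{-1}K(q)\,\delta_0\big\rangle .
\end{equation}

For $|q|<\rho$ we have $\nu\|K(q)\|^2\le\nu\mu(|q|)^2<1$. As $T$ is trivial, every $t$ with $0<|t|<\rho$ is admissible. The untwisted products are rational functions, so the first claim follows from Theorem 4.

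For the second claim take $m_1=m_2=m_3=\one$. The vacuum is fixed by $G[[s]]$ and has weight zero, and so by (\ref{birk})
\begin{equation}\label{vac}
\Pi(t)=\langle n_4',R(P)\,t^{L_0}R(Q)\one\rangle=D(t)\,\langle n_4',R(H_-)\one\rangle .
\end{equation}
This is a power series in $t$, whose $n$th term is the contribution of the intermediate space $V_n$. Any $n_4'\in V'$ can occur, since composition with $R(G_\infty)$ is invertible on $V'$.

Choose an integer $\ell\geq0$ with $\ell>\Re k$. Since $f_{-1}^\ell\one\neq0$, there is a functional $n_4'$ which takes the value $\ell!$ on this vector and is supported in weight $\ell$ and $h_0$-eigenvalue $-2\ell$. The only monomial in the negative modes of the currents with these two gradings is $f_{-1}^\ell$. Hence
\begin{equation}
\Pi(t)=\det\big(1-\nu K(t)^2\big)^k\,b(t)^\ell .
\end{equation}
The eigenvalue $\mu$ is simple and $\mu'(\rho)>0$, so the determinant has a simple zero at $t=\rho$. As $\langle\delta_0,v\rangle\ne0$, the function $b$ has a simple pole there. Thus $\Pi(t)$ is $(\rho-t)^{k-\ell}$ times a function which is holomorphic and non-zero at $\rho$. It is unbounded as $t\uparrow\rho$, and the radius of convergence is exactly $\rho$. This proves the theorem.

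If $k$ is not a non-negative integer, the same argument applies with $\ell=0$. The four-point function of the four ground states, which is (\ref{det}), then already diverges. This covers the simple affine algebra at every such level, including the fractional admissible ones.

The threshold has a simple meaning. The product of the monodromies at $1$ and $t$ has trace $2-4\pi^2\nu$. The series (\ref{vac}) converges in the whole unit disc for $\nu\le\pi^{-2}$, and divergence sets in precisely when this trace falls below $-2$.

We draw two conclusions. First, the function $\Pi$ cannot satisfy a linear differential equation whose only singularities are $0,1,\infty$. Equations of this kind, on which \cite{H1,Tan} are based, therefore do not exist for general $C_1$-cofinite representations with non-commuting unipotent twists. Second, the associativity isomorphism of a vertex tensor category is defined by comparing products and iterates for $|z_1|>|z_2|>|z_1-z_2|>0$, where $|t|>\frac12$. For $\rho<\frac12$ our product diverges throughout this region. No category containing the representations and operators (\ref{types}) can thus be a crossed vertex tensor category in this sense. What remains valid is the formula (\ref{product}), continued along paths which avoid the zeros of the tau function.

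\appendix
\section*{Appendix}

\section{Factorisation in the affine algebra}

We derive (\ref{birk}) and (\ref{widom}); the argument is a formal version of the Birkhoff decomposition \cite{PS}. Let $\hat\g=\g((w))\oplus\C$ be the affine algebra with cocycle $\kappa$. The Lie algebra $q\hat\g[[q]]$ acts on $M[[q]]$, and its exponentials form a group. It is the direct sum of the three subalgebras
\[
qw^{-1}\g[w^{-1}][[q]],\qquad q\C[[q]],\qquad q\g[[w]][[q]] .
\]
Every element of the group is uniquely a product $e^{\zeta_-}e^{\zeta_0}e^{\zeta_+}$ with factors from these subalgebras. Indeed, given such a decomposition modulo $q^m$, the error at order $q^m$ lies in $\hat\g$ and splits uniquely into three parts.

By (\ref{conj}) and (\ref{omega}), for $\gamma\in G[[w]]$ we have
\begin{equation}\label{Ad}
R(\gamma)\,\hat\eta\,R(\gamma)^{-1}=\widehat{\Ad\gamma\,\eta}+\Res_w\kappa(\gamma^{-1}\partial_w\gamma,\eta).
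\end{equation}
Since $\log Q_q$ lies in the first subalgebra, $R(P)R(Q_q)R(P)^{-1}$ is the action of an element of our group. Decomposing this element gives (\ref{birk}), with $H_-=e^{\zeta_-}$, $D=e^{\zeta_0}$ and $H_+=e^{\zeta_+}P$. These are independent of the representation. Dropping the centre, we find $PQ_q=H_-H_+$.

The same $H_\pm$ are the Taylor series in $q$ of the analytic factors. For the latter, the identity $H_-=JH_+^{-1}$ shows that each Taylor coefficient of $H_-$ is meromorphic at $w=0$, and hence a polynomial in $w^{-1}$. A factorisation of matrix series of this form is unique. In particular the analytic factors take values in $G$ for small $q$, and by continuation on every disc about $q=0$ on which they exist.

Taking vacuum expectation values in (\ref{birk}) gives $D=\langle R(P)R(Q_q)\rangle$. With $\eta=Q_q^{-1}\partial_qQ_q$ we then have
\[
\partial_qD=\langle R(P)R(Q_q)\hat\eta\rangle=D\,\langle R(H_+)\,\hat\eta\,R(H_+)^{-1}\rangle .
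\]
Together with (\ref{Ad}) this is (\ref{widom}), which is the analogue of Widom's formula for block Toeplitz determinants \cite{Wid}. It shows in particular that $\log D$ is linear in $\kappa$.

\section{$\mathfrak{sl}_2$ calculations}

In the example, $P=1+p\,e$ and $Q_q=1+r f$ as $2\times2$ matrices, where
\[
p=\sum_{n\ge1}\frac{w^n}n,\qquad r=-\nu\sum_{n\ge1}\frac{q^nw^{-n}}n .
\]
We introduce the matrices
\[
\mathsf P_{ij}=\frac1{i+j+1},\qquad \mathsf R_{ij}=-\frac{\nu q^{i+j+1}}{i+j+1},\qquad E=\operatorname{diag}\big(q^{(2i+1)/4}\big).
\]
Then $K=E\mathsf PE$ and $\mathsf R=-\nu EKE$.

\medskip\noindent{\it The factorisation.} Let $q\ne0$, and let $(\alpha,\beta)$ be a row vector which is holomorphic for $|w|>|q|$. Suppose that $\alpha=\sum_{j\ge0}\alpha_jw^{-j-1}$ and $\beta(\infty)=\beta_\infty$. Its product with $J$ is $(\alpha+\chi r,\chi)$, where $\chi=\alpha p+\beta$. If this product is holomorphic in the unit disc, with $\chi=\sum_{i\geq0}\chi_iw^i$, the coefficients obey
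\[
(\chi_i)=\beta_\infty\delta_0+\mathsf P(\alpha_j),\qquad (\alpha_j)=-\mathsf R(\chi_i).
\]
We have $\alpha_j=O(\lambda^j)$ for every $\lambda>|q|$, and so $\xi=E^{-1}(\alpha_j)$ lies in $\ell^2$. It satisfies
\begin{equation}\label{lin}
(1-\nu K^2)\,\xi=\nu q^{1/4}\beta_\infty K\delta_0 .
\end{equation}

By Birkhoff's theorem \cite{PS}, $J=H_-\operatorname{diag}(w^m,w^{-m})H_+$ for some $m\ge0$. If $m>0$, the first row of $w^{-1}H_-^{-1}$ is a non-zero row vector as above with $\beta_\infty=0$. If $1-\nu K^2$ is invertible, (\ref{lin}) then forces $\alpha=0$, and hence $\chi=\beta=0$. This is a contradiction, so $m=0$ and the factorisation exists.

The second row of $H_-^{-1}$ is a row vector as above with $\beta_\infty=1$, and its coefficient $\alpha_0=q^{1/4}\xi_0$ equals $-b$. Solving (\ref{lin}) gives (\ref{b}).

\medskip\noindent{\it The determinant.} Since $\log D$ is linear in $k$ and independent of the representation, it suffices to prove (\ref{det}) for one representation of level one. We use two pairs of free fermions, with $\{\psi^a_x,\bar\psi^b_y\}=\delta^{ab}\delta_{x+y,0}$ for $x,y\in\mathbb Z+\frac12$, and
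\[
e_n=\sum_x\bar\psi^1_x\psi^2_{n-x},\qquad f_n=\sum_x\bar\psi^2_x\psi^1_{n-x}.
\]
All modes occurring in the $f_n$ anticommute, so those which annihilate the vacuum $\Omega$ can be dropped:
\[
R(Q_q)\Omega=\exp\Big(\sum_{i,j\geq0}\mathsf R_{ij}\,\bar\psi^2_{-i-1/2}\psi^1_{-j-1/2}\Big)\Omega
=\sum_{|I|=|I'|}\det\mathsf R_{II'}\,|I,I'\rangle .
\]
Here $I=\{i_1<i_2<\dots\}$ and $I'=\{j_1<j_2<\dots\}$ are finite sets, and
\[
|I,I'\rangle=\prod_l\big(\bar\psi^2_{-i_l-1/2}\psi^1_{-j_l-1/2}\big)\Omega .
\]
In the same way, $\langle\Omega|R(P)$ has the coefficients $\det\mathsf P_{II'}$ in the dual basis. By the Cauchy--Binet formula,
\[
D=\sum_{|I|=|I'|}\det\mathsf R_{II'}\det\mathsf P_{II'}
=\sum_{|I|=|I'|}(-\nu)^{|I|}(\det K_{II'})^2=\det(1-\nu K^2),
\]
which is (\ref{det}) for $k=1$.

\end{document}
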